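\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\M{{\mathfrak M}}
\def\RR{{\mathfrak R}}
\def\SS{{\mathfrak S}}
\def\TT{{\mathfrak T}}
\def\X{{\mathfrak X}}
\def\q{{\mathfrak q}}
\def\Mbar{\overline{M}}
\def\reg{\mathrm{reg}}
\def\vir{\mathrm{vir}}
\def\ev{\mathrm{ev}}
\def\pt{\mathrm{pt}}
\def\Sol{\mathrm{Sol}}

\begin{document}

\title[Singular minimal models]
{Hodge numbers of singular minimal models and of their smooth birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

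\begin{abstract}
Birational smooth minimal models have the same Hodge numbers. We extend this theorem to inequalities in which one of the two varieties has arbitrary canonical singularities. Up to Tate twists, the pure cohomology of the regular locus of a minimal model embeds in the cohomology of every smooth projective birational model. If the singularities are isolated, the total dimension of the intersection cohomology is bounded in the same way. This last bound can fail when the singular locus is a curve. The proof combines Iritani's blow-up theorem with a vanishing theorem for Gromov-Witten invariants.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. By a \textit{minimal model} we mean a normal projective variety $X$ with canonical singularities such that $K_X$ is nef. Every variety of general type has one (\cite{BCHM}), but in general it has no smooth one.

Let $X_\reg$ be the regular locus of $X$. The lowest weight part
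$$ W^k(X) = W_k H^k(X_\reg,\Q) $$
is a pure Hodge structure of weight $k$. Let $w^{p,q}(X)$ be the Hodge numbers of $W^{p+q}(X)$, and put
$$ P_j(X,t) = \sum_{p-q=j} w^{p,q}(X)\, t^{p+q} \qquad (j \in \Z). $$
If $X$ is smooth, then $w^{p,q}(X) = h^{p,q}(X)$. We write $Ih^{p,q}(X)$ for the Hodge numbers of the intersection cohomology. Our main result is the following.

\begin{theorem}
\label{MainTheorem}
Let $X$ be a minimal model, and let $Y$ be a smooth projective variety birational to $X$.
\begin{enumerate}
\item After suitable Tate twists of its simple summands, $\bigoplus_k W^k(X)$ is a direct summand of the Hodge structure $H^*(Y,\Q)$. In particular $P_j(X,1) \leq P_j(Y,1)$ for all $j$. For $j=0$ the inequality is strict if $X$ is singular.
\item If $K_Y$ is nef, then
$$ P_j(X,t) \leq P_j(Y,t) \quad \text{for all $j$ and all } 0 \leq t \leq 1. $$
\item If the singularities of $X$ are isolated, then, with no assumption on $K_Y$,
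$$ \sum_{p-q=j} Ih^{p,q}(X) \leq \sum_{p-q=j} h^{p,q}(Y) \quad \text{for all } j. $$
\end{enumerate}
\end{theorem}

If $X$ and $Y$ are both smooth minimal models, (2) applies in both directions. It gives $h^{p,q}(X)=h^{p,q}(Y)$ for all $p,q$, which is the main theorem of Ito \cite{Ito}. Theorem \ref{MainTheorem} involves all cohomological degrees, whatever the dimension and the discrepancies of $X$. Note that $X_\reg$ need not be an open subset of $Y$.

To prove the theorem, we attach to each compactly supported class on $X_\reg$ a formal solution of the quantum differential equation of a resolution. We then carry these solutions to $Y$ through blow-ups and blow-downs. The first step rests on the next proposition, proved in \S \ref{Section_curves}.

\begin{proposition}
\label{Vanishing}
Let $Z$ be a smooth projective variety of dimension $n$ and $D = D_1+\cdots+D_b$ a simple normal crossing divisor. Assume
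\begin{equation}
\label{nefpair}
K_Z \equiv N + \sum a_i D_i, \qquad N \text{ a nef $\Q$-divisor}, \quad a_i \geq 0.
\end{equation}
Let $\alpha \in H^*(Z,\C)$ come from $H^*_c(Z \setminus D,\C)$. Let $\gamma_1,\ldots,\gamma_m \in H^*(Z,\C)$ be homogeneous, with $\deg \gamma_i \geq 2$ for $i \geq 2$. Then the genus zero Gromov-Witten invariants satisfy
$$ \langle \alpha \psi^k, \gamma_1,\ldots,\gamma_m \rangle_\beta = 0
 \quad \text{for all $k \geq n$ and all curve classes } \beta. $$
\end{proposition}

For $D=0$ this follows from the virtual dimension formula. In general, curves may have components inside $D$ on which $K_Z$ is negative, and the virtual dimension is not bounded.

Let us recall the earlier work. For smooth minimal models, the equality of Betti numbers is due to Batyrev and Wang (\cite{Batyrev}, \cite{Wang1}). The equality of Hodge numbers was obtained by motivic integration (\cite{Kontsevich}, \cite{DL}) and by $p$-adic Hodge theory (\cite{Ito}, \cite{Wang2}). Integral cohomology was treated in \cite{McLean} and \cite{SS}. For singular minimal models, Koll\'ar proved the invariance of intersection cohomology for $\Q$-factorial terminal threefolds (\cite{Kollar}). Quotient singularities were treated by means of orbifold cohomology (\cite{Yasuda}, \cite{LP}). For other singularities, integration compares stringy Hodge numbers. These need not be defined, and they can be negative (\cite{SU}).

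The closest work is that of Katzarkov, Kontsevich, Pantev and Yu (\cite{KKPY}, \S 6.3). They reproved the smooth Calabi-Yau case from Iritani's blow-up theorem (\cite{Iritani1}) and weak factorization. We take this strategy from them, and for smooth $X$ our proof is a variant of theirs. What we add is Proposition \ref{Vanishing}, which allows singularities.

The paper is organized as follows. In \S \ref{Section_geometry} we describe $W^k(X)$ on a resolution. In \S \ref{Section_curves} we prove Proposition \ref{Vanishing}. In \S \ref{Section_quantum} we review the quantum connection and show that its formal solutions are a birational invariant of non-uniruled varieties. In \S \ref{Section_proof} we deduce Theorem \ref{MainTheorem}.

\begin{remark}
One would like to have (3) for all minimal models. This is false, even for a terminal fivefold singular along curves and a smooth minimal $Y$ (Proposition \ref{Example}). Two other improvements are left undecided here. We do not prove the individual inequalities $w^{p,q}(X) \leq h^{p,q}(Y)$, and we do not prove (2) for $t<1$ without the assumption on $K_Y$.
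\end{remark}

\section{Geometry of minimal models}
\label{Section_geometry}

We call $(Z,D)$ a \textit{nef pair} if it satisfies the assumptions of Proposition \ref{Vanishing}.

\begin{proposition}
\label{GeometricProp}
For a minimal model $X$, there is a nef pair $(Z,D)$ with $Z \setminus D \cong X_\reg$. For any nef pair, $Z$ is not uniruled.
\end{proposition}

\begin{proof}
Take a projective resolution $\pi : Z \to X$ which is an isomorphism over $X_\reg$, such that the preimage $D$ of the singular locus is a simple normal crossing divisor. The singularities are canonical, so (\ref{nefpair}) holds with $N = \pi^* K_X$. By (\ref{nefpair}), $K_Z \cdot C \geq 0$ for every irreducible curve $C \not\subset D$. A smooth uniruled variety has a $K$-negative curve through a general point.
\end{proof}

For a nef pair $(Z,D)$ of dimension $n$, put $U = Z \setminus D$. With rational coefficients, define
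\begin{gather*}
R^k = \mathrm{Im}(H^k_c(U) \to H^k(Z)), \qquad
W^k = \mathrm{Im}(H^k(Z) \to H^k(U)), \\
H^k_! = \mathrm{Im}(H^k_c(U) \to H^k(U)).
\end{gather*}
These are polarizable pure Hodge structures, and $W^k = W_k H^k(U)$ (\cite{Deligne}, 3.2.17). We omit the index $k$ for the sum over all degrees. For a sum $H$ of pure Hodge structures, we put $H^{(j)} = \bigoplus_{p-q=j} H^{p,q}$.

The subspace $R$ is an ideal of $H^*(Z)$. By Poincar\'e duality on $Z$ and on $U$, the space $W^k$ is dual to $R^{2n-k}$. Together with Hodge symmetry, this gives
\begin{equation}
\label{duality}
\dim W^{p,q} = \dim R^{n-q,n-p}.
\end{equation}
Under this duality the intersection pairing on $R$ is the restriction map $R \to W$, whose image is $H_!$. Hence the pairing between $R^{(j)}$ and $R^{(-j)}$ has rank $\dim H_!^{(j)}$, and $\dim H_!^{p,q} = \dim H_!^{n-q,n-p}$.

\begin{lemma}
\label{Isolated}
If $U = X_\reg$ and $X$ has isolated singularities, then
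$$ \dim IH(X)^{(j)} = 2 \dim W^{(j)} - \dim H_!^{(j)}. $$
\end{lemma}

\begin{proof}
The Hodge structure $IH^k(X)$ is $H^k(U)$ for $k<n$, $H^n_!$ for $k=n$, and $H^k_c(U)$ for $k>n$. By the decomposition theorem (\cite{BBD}, \cite{Saito}), $W^k$ is the image of $IH^k(X)$ in $H^k(U)$. Thus $W^k = IH^k(X)$ for $k \leq n$, and $W^k = H^k_!$ for $k \geq n$.

Let $x,y,v$ be the dimensions of the $(j)$-parts of $IH^{<n}(X)$, $IH^n(X)$, $H_!^{>n}$. Then $\dim W^{(j)} = x+y+v$. By duality, $\dim H_!^{(j)} = y+2v$ and $\dim IH(X)^{(j)} = 2x+y$.
\end{proof}

\section{Rational curves on a nef pair}
\label{Section_curves}

\subsection{General definitions}

For a finite set $A$ and a smooth quotient stack $T$, let $\M_A(T)$ be the derived stack of maps to $T$ from $A$-pointed prestable curves of genus zero. The stable maps of class $\beta$ form an open substack $\Mbar_A(Z,\beta)$ of $\M_A(Z)$, which is proper and Deligne-Mumford. Its derived structure induces the usual obstruction theory (\cite{STV}). For $A = \{0,\ldots,m\}$,
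$$ \langle \alpha \psi^k, \gamma_1,\ldots,\gamma_m \rangle_\beta
 = \int_{[\Mbar_A(Z,\beta)]^\vir} \psi_0^k \, \ev_0^*\alpha \prod_{i=1}^m \ev_i^* \gamma_i, $$
where $\psi_0$ is the cotangent line class at the marked point $p_0$. In this section all fiber products are derived. We need two standard properties of these stacks.

\begin{itemize}
\item[(M1)] If $T \to T'$ is smooth and representable, and $B \subset A$, then
$$ \M_A(T) \longrightarrow \M_A(T') \times_{(T')^B} T^B $$
is quasi-smooth. Its relative tangent complex at $f : C \to T$ is $R\Gamma(C, f^*T_{T/T'}(-\sum_{i \in B} p_i))$.
\item[(M2)] The gluing morphisms between stacks of prestable curves are finite. The pullback of $\M_A(T)$ by a gluing morphism is the fiber product of the mapping stacks of the pieces, taken over one copy of $T$ for each new node.
\end{itemize}

Let $\X$ be a derived Artin stack locally of finite type. We write $H_d(\X)$ for its Borel-Moore homology with coefficients in $\C$. It depends only on the underlying reduced stack, and
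\begin{equation}
\label{topdegree}
H_d(\X) = 0 \quad \text{for } d > 2 \dim \X.
\end{equation}
Proper morphisms of Deligne-Mumford type induce pushforwards. A quasi-smooth morphism $g$ of relative virtual dimension $e$ induces a Gysin map $g^! : H_d \to H_{d+2e}$. Gysin maps are compatible with composition and with cap products, and they commute with proper pushforwards in Cartesian squares (\cite{Khan}, \S\S 2--3).

If $g : \X \to \mathfrak{B}$ is quasi-smooth and representable and $\mathfrak{B}$ is smooth, then $[\X]^\vir = g^![\mathfrak{B}] = 0^![\mathfrak{C}]$. Here $\mathfrak{C}$ is the relative intrinsic normal cone, embedded in a vector bundle stack over $\X$ with zero section $0$ (\cite{BF}, \cite{Khan}).

\subsection{Maps to the Artin fan}

Let $(Z,D)$ be a nef pair. The divisors $D_i$ define a morphism
$$ Z \longrightarrow \A = [\mathbb{A}^b/\mathbb{G}_m^b]. $$
It is smooth and representable of relative dimension $n$, with relative tangent bundle $T_Z(-\log D)$. A map $C \to \A$ consists of $b$ line bundles with sections $(L_i,s_i)$. Let $\partial\A$ be the locus where some $s_i$ vanishes.

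Comparing maps to $Z$ with maps to $\A$ is a method of Abramovich and Wise (\cite{AW}). We use it to get a coarse substitute for a degeneration formula (cf.\ \cite{Li}).

Let $\M^\circ \subset \M_{\{0,\ldots,m\}}(\A)$ be the open substack where $p_0$ is not mapped to $\partial\A$. The superscript $\circ$ has the same meaning for other sets of marked points. A \textit{shape} $\Gamma$ consists of integers $\ell, e_1,\ldots,e_b \geq 0$ and a partition
$$ \{1,\ldots,m\} = I \sqcup J_1 \sqcup \cdots \sqcup J_\ell $$
into possibly empty sets. Introduce new marked points $y_1,\ldots,y_\ell$, and put $A_0 = \{0\} \sqcup I \sqcup \{y_1,\ldots,y_\ell\}$ and $A_h = J_h \sqcup \{y_h\}$ for $1 \leq h \leq \ell$.

In $\M^\circ_{A_0}(\A)$, consider the locus where $\deg L_i = e_i$, no component of the curve is mapped into $\partial\A$, and every $y_h$ is mapped to $\partial\A$. Let $\RR_\Gamma$ be its closure, with the reduced structure. Put
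$$ \TT_\Gamma = \prod_{h=1}^{\ell} \M_{A_h}(\A), \qquad
   \SS_\Gamma = \RR_\Gamma \times_{\A^\ell} \TT_\Gamma. $$
By (M2), gluing gives a finite morphism $\iota_\Gamma : \SS_\Gamma \to \M^\circ$.

\begin{lemma}
\label{RootDimension}
We have $\dim \RR_\Gamma \leq |I| - 2 + \sum e_i$.
\end{lemma}

\begin{proof}
It suffices to bound the locus before taking the closure. The stack of $A_0$-pointed curves has dimension $|I|+\ell-2$. On a fixed curve, $(L_i,s_i)$ is the same as an effective Cartier divisor $\Delta_i$ of degree $e_i$.

Each $y_h$ lies on some $\Delta_{i(h)}$, and there are finitely many choices of the indices $i(h)$. Subtracting the $y_h$ leaves effective Cartier divisors of total degree $\sum e_i - \ell$. The scheme of effective Cartier divisors has tangent space $H^0(\O_\Delta(\Delta))$ at $\Delta$, of dimension $\deg \Delta$. So the fibers over the stack of curves have dimension at most $\sum e_i - \ell$.
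\end{proof}

\begin{lemma}
\label{Decomposition}
On any quasi-compact open substack of $\M^\circ$, the class $[\M^\circ]^\vir$ agrees with a finite sum of classes $\iota_{\Gamma *}\sigma$ with $\sigma \in H_*(\SS_\Gamma)$.
\end{lemma}

\begin{proof}
We first show that the images of the $\iota_\Gamma$ cover $\M^\circ$. Given a geometric point $C \to \A$, let $C_0$ be the largest connected subcurve through $p_0$ with no component mapped into $\partial\A$. Each connected component of $\overline{C \setminus C_0}$ meets $C_0$ in one node, since $C$ has genus zero. By maximality this node is mapped to $\partial\A$. Cutting at these nodes gives a point of some $\SS_\Gamma$.

Forgetting the sections gives a quasi-smooth representable morphism from $\M^\circ$ to the smooth stack of pointed curves with $b$ line bundles. Hence $[\M^\circ]^\vir = 0^![\mathfrak{C}]$, and $[\mathfrak{C}]$ is a locally finite combination of irreducible components $\mathfrak{C}_\nu$.

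Choose $\Gamma$ such that the generic point of $\mathfrak{C}_\nu$ lies over the image of $\iota_\Gamma$. Then $\mathfrak{C}_\nu \times_{\M^\circ} \SS_\Gamma \to \mathfrak{C}_\nu$ is finite and surjective. So $[\mathfrak{C}_\nu]$ is the pushforward of a rational cycle. The lemma follows because $0^!$ commutes with proper pushforward.
\end{proof}

\subsection{An application to Gromov-Witten invariants}

\begin{proof}[Proof of Proposition \ref{Vanishing}]
Let $M = \ev_0^{-1}(U) \subset \Mbar_{\{0,\ldots,m\}}(Z,\beta)$. It is proper over $U$. Since $\alpha$ comes from $H^*_c(U)$, it is enough to show
\begin{equation}
\label{goal}
\ev_{0*}\Big( \psi_0^k \prod_{i=1}^m \ev_i^*\gamma_i \cap [M]^\vir \Big) = 0
\quad \text{in } H_*(U).
\end{equation}
The morphism $g : M \to \M^\circ$ is quasi-smooth by (M1), and $[M]^\vir = g^![\M^\circ]^\vir$. By Lemma \ref{Decomposition}, we may replace $[M]^\vir$ in (\ref{goal}) by $g^!\iota_{\Gamma*}\sigma$.

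By (M2), $M \times_{\M^\circ} \SS_\Gamma$ is the disjoint union, over the finitely many effective splittings $\beta = \beta_0 + \cdots + \beta_\ell$, of the stacks $M_0 \times_{Z^\ell} M_1$, where
$$ M_0 = \RR_\Gamma \times_{\M_{A_0}(\A)} \Mbar_{A_0}(Z,\beta_0), \qquad
   M_1 = \prod_{h=1}^{\ell} \Mbar_{A_h}(Z,\beta_h). $$
Fix a splitting with $M_0 \neq \emptyset$. Degrees are locally constant, so $D_i \cdot \beta_0 = e_i \geq 0$. By (\ref{nefpair}),
\begin{equation}
\label{rootpositive}
K_Z \cdot \beta_0 \geq 0.
\end{equation}

Put $\X = \RR_\Gamma \times_{\A^\ell} Z^\ell$. Then $\dim \X \leq \dim \RR_\Gamma + n\ell$. We have a diagram with a Cartesian square
$$
\begin{CD}
M_0 \times_{Z^\ell} M_1 @>{u'}>> \RR_\Gamma \times_{\A^\ell} M_1 @>{v}>> \SS_\Gamma \\
@V{\pi'}VV @VV{\pi}V @. \\
M_0 @>{u}>> \X. @.
\end{CD}
$$
The morphism $\pi$ is a base change of the evaluation $M_1 \to Z^\ell$, so it is proper and of Deligne-Mumford type. By (M1), $u$ and $v$ are quasi-smooth, and $u$ has relative virtual dimension
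$$ n - (K_Z + D) \cdot \beta_0 - n\ell. $$
The composite $v u'$ is the base change of $g$.

Let $\gamma' = \prod_{i \notin I} \ev_i^*\gamma_i$, a class on $M_1$. We integrate over $M_1$ first, and obtain
$$ \xi := \pi'_*(\gamma' \cap u'^! v^! \sigma) = u^! \pi_*(\gamma' \cap v^!\sigma) \in H_*(M_0). $$
Apply (\ref{topdegree}) to $\X$. By Lemma \ref{RootDimension} and (\ref{rootpositive}), every nonzero homogeneous component of $\xi$ has degree at most
$$ 2\Big( |I| - 2 + \sum e_i + n - (K_Z+D)\cdot\beta_0 \Big) \leq 2(n-2+|I|). $$

The stack $M_0$ is proper over $U$. The class $\psi_0$ and the maps $\ev_i$ for $i \in \{0\} \sqcup I$ come from $M_0$. So, up to sign, our splitting contributes
$$ \ev_{0*}\Big( \psi_0^k \prod_{i \in I} \ev_i^*\gamma_i \cap \xi \Big) $$
to (\ref{goal}). The cohomology class here has degree at least $2k + 2(|I|-1) \geq 2(n-1+|I|)$. Hence the contribution lies in $H_{<0}(U) = 0$.
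\end{proof}

\section{Review of quantum cohomology}
\label{Section_quantum}

\subsection{The quantum connection}

For the facts in this subsection, see \cite{Givental}, \cite{Iritani1}, \S 2, and \cite{Iritani2}.

Let $G$ be the universal Hodge group. It is a pro-reductive group over $\Q$ acting on every polarizable Hodge structure. Simple Hodge structures are irreducible representations of $G$, and two of them are isomorphic as representations exactly when they differ by a Tate twist. Equivariant maps preserve the subspaces $H^{(j)}$.

Let $V$ be a smooth projective variety of dimension $n$, and put $H(V) = H^*(V,\C)$. The subspace $H(V)^G$ is spanned by Hodge classes. Choose a homogeneous basis $\phi_0 = 1, \phi_1, \ldots$ of it, and put $\tau = \sum \tau_i \phi_i$. Let $Q^\beta$ be the Novikov variable of an effective class $\beta \in H_2(V,\Z)/\text{torsion}$. We set
$$ \deg Q^\beta = -2K_V\cdot\beta, \qquad \deg \tau_i = 2 - \deg\phi_i, \qquad \deg z = 2. $$
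Let $\Lambda_V$ be the ring of finite sums of homogeneous formal series in the $Q^\beta$ and the $\tau_i$. It is an integral domain. The big quantum product $\star$ at $\tau$ is a $G$-equivariant product on $H(V) \otimes \Lambda_V$, independent of $\tau_0$.

Let $\mu$ act on $H^k(V)$ by $(k-n)/2$, and put
$$ E = c_1(V) + \sum_i \Big(1 - \frac{\deg\phi_i}{2}\Big)\tau_i\phi_i. $$
The \textit{quantum connection} consists of the operators
$$ \partial_{\tau_i} + z^{-1}\phi_i\star, \qquad
   \partial_\omega + z^{-1}\omega\star, \qquad
   \nabla = z\partial_z - z^{-1}E\star + \mu. $$
Here $\omega$ is a divisor class and $\partial_\omega Q^\beta = (\omega\cdot\beta)Q^\beta$. We use the pairing $(s,s') = \int_V s(-z) \cup s'(z)$ and the operator
$$ \delta = \nabla + z^{-1}\tau_0. $$

Put $\tau' = \tau - \tau_0\phi_0$. The \textit{fundamental solution} $L$ is defined by
$$ \int_V L\alpha \cup \gamma = \int_V \alpha\cup\gamma
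 + \sum_{(\beta,m) \neq (0,0)} \ \sum_{k \geq 0} \frac{Q^\beta}{m!\,(-z)^{k+1}}
 \langle \alpha\psi^k, \gamma, \underbrace{\tau',\ldots,\tau'}_{m} \rangle_\beta. $$
It is $G$-equivariant, since virtual classes and $\psi$-classes are algebraic. It satisfies
\begin{equation}
\label{fundamental}
\delta(L\alpha) = L(\mu\alpha) - z^{-1}L(c_1(V)\cup\alpha), \qquad
(L\alpha,L\alpha') = \int_V \alpha\cup\alpha'.
\end{equation}

Let $K$ be a field containing $\Lambda_V$. We call $s \in H(V) \otimes K((z))$ a \textit{formal solution of exponent $\lambda \in \Q$} if it is killed by a power of $\delta - \lambda$. Let $\Sol(V,K)$ be the $K((z))$-span of all formal solutions, and put
$$ \Sol_0(V,K) = \Sol(V,K) \cap \big(H(V) \otimes K[[z]]\big). $$
In general $L\alpha$ has infinitely many negative powers of $z$, so it is not a formal solution in this sense. This is where Proposition \ref{Vanishing} is used.

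\begin{corollary}
\label{KeyCor}
Let $(Z,D)$ be a nef pair and $\alpha \in R^k \otimes \C$. Then $L\alpha$ is a polynomial in $z^{-1}$ with constant term $\alpha$, and it is a formal solution of exponent $(k-n)/2$. The induced map $R \otimes K((z)) \to \Sol(Z,K)$ is injective.
\end{corollary}

\begin{proof}
The first assertion is Proposition \ref{Vanishing}, since $\deg\phi_i \geq 2$ for $i \geq 1$. It applies also to $c_1(Z)^i\alpha$, because $R$ is an ideal. Put $s_i = z^{-i}L(c_1(Z)^i\alpha)$. By (\ref{fundamental}), $(\delta - (k-n)/2)s_i = -s_{i+1}$, and $s_i = 0$ for $i > n$.

If $\alpha_1,\ldots,\alpha_r$ are linearly independent, then $L\alpha_1 \wedge \cdots \wedge L\alpha_r$ is a polynomial in $z^{-1}$ with nonzero constant term. This gives the injectivity.
\end{proof}

\subsection{Iritani's blow-up theorem}

Let $\varphi : \widetilde V \to V$ be the blow-up of a smooth connected subvariety $i : \Sigma \to V$ of codimension $c \geq 2$, with exceptional divisor $F$. We write $\widetilde Q,\tilde\tau$ for the variables of $\widetilde V$. Let $\q$ be a variable of degree $2(c-1)$, and put
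$$ \Bbbk = \C((\q^{-1/(2c-2)})), \qquad \Omega = \Bbbk[[Q,\tilde\tau]]. $$
The Novikov variables of $\widetilde V$ and $\Sigma$ are sent to $\Omega$ by
$$ \widetilde Q^\beta \mapsto Q^{\varphi_*\beta}\q^{-F\cdot\beta}, \qquad
   Q_\Sigma^\beta \mapsto Q^{i_*\beta}\q^{-c_1(N_{\Sigma/V})\cdot\beta/(c-1)}. $$
We refer to $Q = \tilde\tau = 0$ as the \textit{origin}. The next statement is \cite{Iritani1}, Theorem 5.18, restricted to $G$-invariant parameters. The equivariance is proved in \cite{Iritani2}.

\begin{theorem}[Iritani]
\label{Blowup}
There are elements $\tau \in H(V)^G \otimes \Omega$ and $\varsigma_1,\ldots,\varsigma_{c-1} \in H(\Sigma)^G \otimes \Omega$, homogeneous of degree $2$, and a $G$-equivariant isomorphism
$$ \Psi : H(\widetilde V) \otimes \Omega[[z]] \longrightarrow
   \big( H(V) \oplus H(\Sigma)^{\oplus (c-1)} \big) \otimes \Omega[[z]] $$
with the following properties.
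\begin{itemize}
\item[(a)] $\Psi$ takes the quantum connection of $\widetilde V$ to the direct sum of those of $V$ and $\Sigma$, pulled back by $\tau$ and the $\varsigma_h$. It takes the pairing to the direct sum of the pairings.
\item[(b)] At the origin, $\tau$ involves only negative powers of $\q$, the $H^0$-component of each $\varsigma_h$ is nonzero, and the Jacobian of $\tilde\tau \mapsto (\tau,\varsigma_1,\ldots,\varsigma_{c-1})$ is invertible.
\item[(c)] The first component $\Psi_V$ is homogeneous of degree $0$. At the origin, $\Psi_V(\varphi^*\gamma) - \gamma$ involves only negative powers of $\q$, for every $\gamma \in H(V)$.
\end{itemize}
\end{theorem}

The map $\Lambda_{\widetilde V} \to \Omega$ is injective, since it sends distinct monomials to distinct monomials. The map $\Lambda_V \to \Omega$ defined by $\tau$ is also injective. Indeed, write $\tau_i = \tau_i^\circ + x_i$, where $\tau_i^\circ$ is the value at the origin. By (b), the $x_i$ are part of a system of formal coordinates of $\Omega$ over $\Bbbk[[Q]]$. In these coordinates, $f(Q,\tau^\circ + x)$ equals $f(Q,x)$ up to terms with negative powers of $\q$.

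\begin{lemma}
\label{Unit}
If $V$ is not uniruled, then $\tau_0 = \tilde\tau_0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\pt$ be the class of a point. On $V$ and on $\widetilde V$, the evaluation maps for $\beta \neq 0$ are not surjective. Hence $\gamma \star \pt = \gamma \cup \pt$ for all $\gamma$. Put $s = \Psi_V(\pt)$.

We first show that $s = \pt$ at the origin. There $\tau_0 = 0$, by (b) and homogeneity. So $E\star$ on $H(V)$ is the cup product with a class $E^\circ$ having no $H^0$-component. By (a), $u = s - \pt$ satisfies at the origin
$$ (z\partial_z + \mu - n/2)\,u = z^{-1}E^\circ \cup u. $$
Since $u$ is homogeneous of degree $2n$, the left side is $-(c-1)\q\partial_\q u$. By (c), $u$ has only negative powers of $\q$. If $u \neq 0$, its component of lowest cohomological degree thus survives on the left side but not on the right. So $u=0$ at the origin.

Next consider
$$ w = e^{-\tilde\tau_0/z}s - e^{-\tau_0/z}\pt \ \in\ H(V) \otimes \Bbbk((z))[[Q,\tilde\tau]]. $$
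It vanishes at the origin. Let $\omega$ be ample on $V$. Both terms of $w$ are killed by the pulled back operators
$$ \partial_{\tilde\tau_i} + z^{-1}(\partial_{\tilde\tau_i}\tau)\star, \qquad
   \partial_\omega + z^{-1}(\omega + \partial_\omega\tau)\star. $$
Suppose $w \neq 0$, and take a nonzero term $w_0 Q^\beta\tilde\tau^{\mathbf m}$ with $\omega\cdot\beta + |\mathbf m|$ minimal. The first operators force $\mathbf m = 0$, so $\beta \neq 0$. The last one gives $(\omega\cdot\beta)w_0 + z^{-1}\omega \cup w_0 = 0$. This is impossible, because $\omega\cdot\beta > 0$ and $\omega\,\cup$ is nilpotent.

Therefore $s = e^{(\tilde\tau_0-\tau_0)/z}\pt$. As $s$ has no negative powers of $z$, we get $\tilde\tau_0 = \tau_0$.
\end{proof}

\subsection{An application to birational varieties}

\begin{proposition}
\label{Transport}
Let $V$ and $V'$ be birational smooth projective varieties which are not uniruled. Then there are a field $K$ containing $\Lambda_V$ and $\Lambda_{V'}$ and a $G$-equivariant $K((z))$-linear isomorphism
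$$ \Sol(V,K) \cong \Sol(V',K) $$
which preserves $\delta$, the pairing, and the lattice $\Sol_0$.
\end{proposition}

\begin{proof}
First let $V' = \widetilde V$, and let $K$ be any field containing $\Omega$. By Theorem \ref{Blowup} (a) and Lemma \ref{Unit}, $\Psi$ takes $\delta$ to the direct sum of the operator $\delta$ of $V$ and the operators
$$ \delta_h = z\partial_z + \mu - z^{-1}B_h, \qquad B_h = (E_\Sigma\star_{\varsigma_h}) - \tilde\tau_0. $$
At the origin, $B_h$ is the cup product with a class whose $H^0$-component is nonzero. So $B_h$ is invertible. Hence $\delta_h - \lambda$ lowers the order in $z$ of every nonzero element by exactly one, and it is injective. Thus the summands $H(\Sigma)$ carry no nonzero formal solutions, and $\Psi_V$ is the required isomorphism.

In general, $V$ and $V'$ are joined by a finite chain of blow-ups and blow-downs of smooth projective varieties along smooth connected centers (\cite{AKMW}). Two extensions of a field embed over it in a common extension. So the fields attached to the successive steps embed compatibly in one field $K$. We compose the isomorphisms over $K$.
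\end{proof}

\section{Proof of the main theorem}
\label{Section_proof}

We first prove a statement for arbitrary nef pairs, in the notation of \S \ref{Section_geometry}.

\begin{proposition}
\label{General}
Let $(Z,D)$ be a nef pair and $Y$ a smooth projective variety birational to $Z$. Fix $j \in \Z$.
\begin{itemize}
\item[(i)] The $G$-representation $W$ is a direct summand of $H^*(Y,\Q)$.
\item[(ii)] We have $2\dim W^{(j)} - \dim H_!^{(j)} \leq \dim H(Y)^{(j)}$.
\item[(iii)] Let $d_1 \leq d_2 \leq \cdots$ and $d'_1 \leq d'_2 \leq \cdots$ be the degrees of homogeneous bases of $W^{(j)}$ and $H(Y)^{(j)}$. If $K_Y$ is nef, then
$$ d'_1 + \cdots + d'_r \leq d_1 + \cdots + d_r \quad \text{for all } r \leq \dim W^{(j)}. $$
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{GeometricProp}, $Z$ is not uniruled. Corollary \ref{KeyCor} and Proposition \ref{Transport} give a $G$-equivariant injection
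$$ \Phi : R \otimes K((z)) \longrightarrow \Sol(Z,K) \cong \Sol(Y,K) \subset H(Y) \otimes K((z)). $$
Since $G$ is pro-reductive, $R$ is a direct summand of $H^*(Y,\Q)$. As $G$-representations, $W$ is dual to $R$, and $R$ is self-dual because it is polarizable. This proves (i).

The map $\Phi$ preserves the pairings, by (\ref{fundamental}). The pairing between $H(Y)^{(j)}$ and $H(Y)^{(-j)}$ is perfect. So its restriction to the images of $R^{(j)}$ and $R^{(-j)}$ has rank at least
$$ \dim R^{(j)} + \dim R^{(-j)} - \dim H(Y)^{(j)}. $$
This rank is $\dim H_!^{(j)}$, and $\dim R^{(\pm j)} = \dim W^{(j)}$. This proves (ii).

Now let $K_Y$ be nef. By (\ref{duality}), there are linearly independent classes $\alpha_1,\ldots,\alpha_r \in R^{(j)}$ with $\deg\alpha_i = 2n - d_i$. We let $\delta$ and $\mu$ act on exterior powers by the Leibniz rule. Put
$$ s = \Phi\alpha_1 \wedge \cdots \wedge \Phi\alpha_r \in
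   \Big({\bigwedge}^r H(Y)^{(j)}\Big) \otimes K((z)), \qquad
   \lambda = \sum_{i=1}^r \frac{n-d_i}{2}. $$
Then $s$ is killed by a power of $\delta-\lambda$.

The element $L\alpha_1 \wedge \cdots \wedge L\alpha_r$ has order $\leq 0$ in $z$. For both $Z$ and $Y$, the lattice $\Sol_0$ is saturated in $H \otimes K[[z]]$. Hence the order of an element of $\bigwedge^r \Sol$ can be computed with the lattice $\bigwedge^r \Sol_0$. It follows that $s$ also has order $\leq 0$.

Write $s = \sum z^i s_{i,\nu}$, where $\mu s_{i,\nu} = \nu s_{i,\nu}$, and call $i+\nu$ the weight of a term. The operator $z\partial_z + \mu$ multiplies each term by its weight. The coefficient of $Q^\beta\tau_{i_1}\cdots\tau_{i_m}$ in $\gamma\star\gamma'$ has degree
$$ \deg\gamma + \deg\gamma' + 2K_Y\cdot\beta + \sum_h(\deg\phi_{i_h} - 2), $$
and only indices $i_h \geq 1$ occur. Since $K_Y$ is nef, $(E\star) - \tau_0$ raises $\nu$ by at least $1$. So $z^{-1}((E\star) - \tau_0)$ is nilpotent and does not lower the weight.

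If the lowest weight in $s$ differed from $\lambda$, then no power of $\delta-\lambda$ could kill $s$. Therefore $i+\nu \geq \lambda$ for every nonzero term. Some nonzero term has $i \leq 0$, and for it $\nu \geq \lambda$. On the other hand, $h^{p,q}(Y) = h^{n-q,n-p}(Y)$, so the largest eigenvalue of $\mu$ on $\bigwedge^r H(Y)^{(j)}$ is $\sum_{i \leq r}(n-d'_i)/2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Take $(Z,D)$ as in Proposition \ref{GeometricProp}, so that $W^k = W^k(X)$. The first assertion of (1) is Proposition \ref{General} (i). If $X$ is singular, then $U$ is not compact, so the class $\pt \in R^{(0)}$ restricts to zero on $U$. Hence $\dim H_!^{(0)} < \dim R^{(0)} = \dim W^{(0)}$, and (ii) gives the strict inequality. Part (3) follows from (ii) and Lemma \ref{Isolated}.

For (2), we may assume $0 < t \leq 1$ by continuity. Put $m = \dim W^{(j)}$ and $c_i = -t^{d_i}\log t$. Then $c_1 \geq \cdots \geq c_m \geq 0$, and we set $c_{m+1} = 0$. The function $x \mapsto t^x$ is convex. Hence
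\begin{align*}
P_j(Y,t) - P_j(X,t) &\geq \sum_{i=1}^m (t^{d'_i} - t^{d_i})
 \geq \sum_{i=1}^m c_i(d_i - d'_i) \\
 &= \sum_{r=1}^m (c_r - c_{r+1}) \sum_{i=1}^r (d_i - d'_i).
\end{align*}
The last sum is nonnegative by (iii).
\end{proof}

\begin{remark}
Proposition \ref{General} does not require the existence of a minimal model. Let $V$ be a smooth projective variety with $|mK_V| \neq \emptyset$ for some $m>0$. A log resolution of the base ideal gives a nef pair with $Z \setminus D \cong V \setminus \mathrm{Bs}|mK_V|$. So, up to Tate twists, the pure cohomology of this open set occurs in every smooth projective variety birational to $V$.
\end{remark}

Finally, we show that the assumption in Theorem \ref{MainTheorem} (3) cannot be removed.

\begin{proposition}
\label{Example}
There are birational projective fivefolds $X$ and $Y$ with trivial canonical class such that $Y$ is smooth, $X$ is terminal and singular along two disjoint copies of $\P^1$, and
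$$ \sum_{p-q=1} Ih^{p,q}(X) = \sum_{p-q=1} h^{p,q}(Y) + 10, \qquad
   \dim IH^*(X) = \dim H^*(Y) + 16. $$
\end{proposition}

\begin{proof}
Let $F \subset \P^4$ be a smooth cubic threefold. Let $B_0 \subset \P^{10}$ be the projective cone over the Segre embedding of $F \times \P^1$. Since $K_{F\times\P^1} = \O(-2,-2)$, we have $K_{B_0} = \O(-3)$. Let $B \to B_0$ be the double cover branched along a general section by a sextic. Then $K_B$ is trivial, and $B$ has two singular points, both over the vertex.

Let $Y$ and $X$ be the closures of the graphs of the projections $B \dashrightarrow F$ and $B \dashrightarrow \P^1$. Over a small neighborhood of each singular point, $Y$ is modeled on the total space of $\O_F(-1)^{\oplus 2}$. Likewise $X$ is modeled on a bundle over $\P^1$ whose fiber is the affine cone over $F$. Both are small over $B$, so their canonical classes are trivial.

Let $Z$ be the blow-up of $B$ at its singular points. It is the blow-up of $Y$ along two copies of $F$. It is also the blow-up of $X$ along its two singular curves, with discrepancy $1$, so $X$ is terminal. The first description gives
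$$ H^k(Z) = H^k(Y) \oplus H^{k-2}(F)(-1)^{\oplus 2}. $$

The local intersection cohomology of the cone over $F$ is the primitive cohomology $H^0(F) \oplus H^3(F)$. So in the decomposition theorem for $Z \to X$, each singular curve supports three further summands. They are constant sheaves of rank one, placed in degrees $2,4,6$. These contribute $12$ dimensions to $H^*(Z)$ in total, all in even degrees. Since $h^{2,1}(F) = 5$ and $\dim H^*(F) = 14$, both formulas follow.
\end{proof}

\end{document}
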